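\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lemm}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{coro}[teor]{Corollary}
\newtheorem{defi}[teor]{Definition}
\theoremstyle{remark}
\newtheorem{osse}[teor]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\io}{\int_\Omega}
\newcommand{\iga}{\int_\Gamma}
\newcommand{\bu}{\overline{u}}
\newcommand{\bw}{\overline{w}}
\newcommand{\tu}{\widetilde{u}}
\newcommand{\tw}{\widetilde{w}}
\newcommand{\te}{\widetilde{e}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\DG}{\Delta_\Gamma}
\newcommand{\NG}{\nabla_\Gamma}
\newcommand{\mt}{\mu^{\top}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\sgn}{sgn}
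\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
\numberwithin{equation}{section}

\begin{document}

\title{The sharp interface limit of sixth order Cahn-Hilliard models
with nonlinear diffusion of variable sign}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the sharp interface limit of a class of sixth order Cahn-Hilliard equations whose gradient energy coefficient depends on the order parameter and may change sign, as in the theory of oil-water-surfactant mixtures. Weak solutions whose initial data converge in $L^1$ and in energy converge to the Mullins-Sekerka flow for as long as that flow is smooth. The error is linear in the initial error, up to a term $\eps|\log\eps|$ which is optimal except for the logarithm. The result holds in every dimension, for every positive coefficient, and for logarithmic, obstacle and polynomial potentials. It requires no uniqueness or nondegeneracy of the transition profile. For the Gompper-Schick model near three-phase coexistence, with nonoscillatory oil and water phases, it also holds for negative coefficients down to the lamellar threshold, beyond which the surface tension is $-\infty$. This part rests on a proof that planar interfaces are optimal although the energy density has no sign.
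\end{abstract}

\noindent{\bf AMS (MOS) subject classification:}~~35K35, 35B25, 35R35, 49J45, 82C26.

\section{Introduction}

We study the limit $\eps\searrow0$ of the parabolic systems
\begin{align}
 &u_t-\Delta w=0,\label{CH1}\\
 &w=\delta\eps^3\Delta^2u-\eps\Big(a(u)\Delta u+\frac{a'(u)}2|\nabla u|^2\Big)
   +\frac1\eps F'(u)+\nu\eps^2u_t,\label{CH2}
\end{align}
in $(0,T)\times\Omega$, where $\Omega\subset\RR^N$, $N\ge2$, is a smooth bounded domain. We prescribe
\begin{equation}\label{bc}
 u|_{t=0}=u_0\ \text{ in }\Omega,\qquad
 \de_{\boldsymbol n}u=\de_{\boldsymbol n}w=\delta\,\de_{\boldsymbol n}\Delta u=0\ \text{ on }\de\Omega.
\end{equation}
The constants $\delta\ge0$ and $\nu\ge0$ are fixed, and our main concern is the sixth order case $\delta>0$. The potential $F\ge0$ vanishes exactly at $\pm1$ and may be singular. The system dissipates the energy
\begin{equation}\label{energy}
 \calE_\eps(u)=\io\Big(\frac{\delta\eps^3}2|\Delta u|^2+\frac\eps2a(u)|\nabla u|^2+\frac1\eps F(u)\Big).
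\end{equation}
For $\eps=1$ this is the model analyzed by Schimperna and Paw\l ow \cite{SP}. The powers of $\eps$ appear when that model is observed on lengths of order $\eps^{-1}$ and times of order $\eps^{-3}$.

The main physical example is the Ginzburg-Landau theory of oil-water-surfactant mixtures of Gompper, Schick and their coworkers \cite{GS,GK}, in which
\begin{equation}\label{GS}
 F(s)=(1-s^2)^2(s^2+h_0),\qquad a(s)=g_0+g_2s^2,\qquad g_2>0 .
\end{equation}
The states $\pm1$ are the oil-rich and water-rich phases. The state $0$ is the microemulsion, which coexists with them when $h_0=0$. A strong surfactant corresponds to $g_0<0$, so that the gradient term is negative inside the interface.

Global strong solutions for \eqref{GS} were found in \cite{PZ}. Weak solutions for singular potentials and positive $a$ were constructed in \cite{SP}, and the fourth order theory was recently extended in \cite{CGGS}. The introduction of \cite{SP} singles out the sharp interface limit as an open issue, and asks which corrections a nonlinear coefficient $a$ produces in the interface conditions.

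For $\delta=0$ and constant $a$, the limit is the Mullins-Sekerka flow. This was found formally by Pego \cite{Pe} and proved by Alikakos, Bates and Chen \cite{ABC} for smooth potentials and data given by a high order expansion. Chen \cite{Ch} obtained a varifold limit for general data. Le \cite{Le,Le2} used the gradient flow structure, under assumptions on the limit of the solutions such as smoothness of its interface. Relative energy methods give rates for the Allen-Cahn equation \cite{FLS}, and weak-strong uniqueness for the Mullins-Sekerka flow in dimensions two and three \cite{FHLS}. For $\delta>0$, the rigorous results we know of are static. The $\Gamma$-limit of \eqref{energy} was computed in \cite{FM,HPS} for constant $a\ge0$ and in \cite{CDFL,CSZ} for slightly negative constant $a$. In the latter case the surface tension in \cite{CDFL} is given by an $N$-dimensional cell problem.

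Several of the usual tools are missing when $\delta>0$. The elliptic operator in \eqref{CH2} has no maximum principle, and the energy is not equally split between two terms. Optimal profiles may oscillate, and they are not known in general to be unique or nondegenerate. If $a$ changes sign, tangential variations of $u$ can lower the energy density, so it is not even clear that an optimal interface is one-dimensional.

We prove two results. The first, Theorem~\ref{teo:planar}, states that one-dimensional interfaces are optimal, with a quadratic penalty for tangential variations, in each of the following cases: $a$ is positive; $a$ has a small negative part between the wells; the energy admits a certain factorization; the model is \eqref{GS} with
\begin{equation}\label{range}
 g_0>-2\sqrt{2\delta},\qquad g_0+g_2>4\sqrt{2\delta},
\end{equation}
and $h_0>0$ lies below an explicit bound. At $h_0=0$, the first inequality in \eqref{range} says that the microemulsion is linearly stable, and the second that perturbations of oil and water decay in space without oscillating. The first inequality is sharp (Proposition~\ref{prop:sharp}).

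The second and main result, Theorem~\ref{teo:main}, is that this stability property implies convergence of the dynamics. Let $(\Gamma,\bw)$ be a smooth Mullins-Sekerka flow with surface tension $\sigma$ given by \eqref{sigma}, and let $\bu=\pm1$ be its phase function. Then every weak solution that satisfies the energy inequality and starts close enough to $\bu(0)$ in $L^1$ and in energy obeys
\begin{multline*}
 \|u-\bu\|_{L^\infty(0,T;L^1)}+\|w-\bw\|_{L^2(0,T;H^1)}^2\\
 \le C\Big(\|u_0-\bu(0)\|_{L^1}+\big(\calE_\eps(u_0)-\sigma|\Gamma(0)|\big)^++\eps|\log\eps|\Big).
\end{multline*}
This answers the question of \cite{SP} for every coefficient admitted there and every potential with two nondegenerate wells. At leading order, $a$ and $\delta$ affect the interface conditions only through the number $\sigma$, and the viscosity does not affect them.

The proof couples two estimates. The energy inequality bounds the energy excess by the $L^1$ error. Conversely, we test \eqref{CH1} with a solution of the adjoint of the leading part of the linearized Mullins-Sekerka flow. The resulting remainders are linear in the excess and cost fewer than three derivatives of the test function, while the adjoint equation is parabolic of order three. A singular Gronwall lemma then closes the argument. To evaluate $w$ on the interface we use an inner variation modelled on the Kirchhoff-Love displacement of a shell. Its strain is tangential on the interface, and this is why the shape of the profile plays no role.

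Several ingredients have predecessors. Controlling an $L^1$ distance by duality, together with an energy gap, is the method of \cite{OSW1,OSW2} for relaxation to a flat front. Inner variations were used for the Gibbs-Thomson law in \cite{LM,Ch}. Our condition (H1) is a variant of a known coercivity condition for fourth order heteroclinics, see \cite{BS}. The completion of the square in Section~\ref{sec:planar} is the one behind the functionalized Cahn-Hilliard energy \cite{GHPY}, and the reduction of the profile equation to second order is used in \cite{PT}.

Section~\ref{sec:tools} contains the hypotheses and two linear lemmas. Section~\ref{sec:planar} treats planar interfaces. The convergence theorem is stated and proved in Section~\ref{sec:limit}. Its consequences and its optimality are discussed in Section~\ref{sec:further}.

\section{Notation and technical tools}\label{sec:tools}

We set $H:=L^2(\Omega)$, $V:=H^1(\Omega)$ and $H^2_{\boldsymbol n}:=\{u\in H^2(\Omega):\de_{\boldsymbol n}u=0\text{ on }\de\Omega\}$. The $L^p$ norm is written $\|\cdot\|_p$. The letters $c,C$ denote positive constants that do not depend on $\eps$, on time, or on the solution of \eqref{CH1}-\eqref{bc}.

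Let either $m\equiv1$ or $m(s)=1+s^2$. Throughout the paper we assume that
\begin{align}
 &a\in C^1(\RR),\qquad |a|\le Cm;\label{hpa}\\
 &F:\RR\to[0,+\infty]\text{ is l.s.c., and }F(s)+\tfrac\lambda2s^2\text{ is convex for some }\lambda\ge0;\label{hpF1}\\
 &F(\pm1)=0,\qquad F(s)\ge c\,m(s)(|s|-1)^2 .\label{hpF2}
\end{align}
This covers \eqref{GS} with $h_0>0$ and the double obstacle potential. It also covers the potentials of \cite{SP} that have exactly two global minima, both nondegenerate, such as the logarithmic one below the critical temperature. For these, one adds a constant to $F$ and makes an affine change of the unknowns that moves the minima to $\pm1$.

We use the signed energy density $e$ and its positive counterpart $\mu$:
\begin{align*}
 e(u)&:=\frac{\delta\eps^3}2|\nabla^2u|^2+\frac\eps2a(u)|\nabla u|^2+\frac{F(u)}\eps,\\
 \mu(u)&:=\delta\eps^3|\nabla^2u|^2+\eps\,m(u)|\nabla u|^2+\frac{F(u)}\eps .
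\end{align*}
For $j=\pm1$ and $\eta\in[0,1]$, the hypotheses give
\begin{equation}\label{wells}
 F(j+\eta(s-j))\le F(s)+\tfrac\lambda8|s-j|^2,\qquad
 m(s)|s-j|^2\le C\big(F(s)+1_{\{js<0\}}\big).
\end{equation}
Hence, if $\eta$ is a cutoff function with $|\nabla^i\eta|\le C\eps^{-i}$ for $i=1,2$, then
\begin{equation}\label{cut}
 \mu\big(j+\eta(u-j)\big)\le C\big(\mu(u)+\eps^{-1}1_{\{ju<0\}}\big).
\end{equation}
We also put $\psi(s):=\max\{-1,\min\{1,2s\}\}$. The function $z=\psi(u)$ satisfies, for any directional derivative $\de$,
\begin{equation}\label{psi}
 |u-z|^2\le CF(u),\qquad |z\mp1|\le2|u\mp1|,\qquad |\de z|\le C\sqrt{F(u)}\,|\de u|\le C\mu(u).
\end{equation}

\subsection{The limit problem}

Let $\Gamma(t)\subset\Omega$, $t\in[0,T]$, be a $C^\infty$ family of closed hypersurfaces, not necessarily connected, which separate $\Omega$ into open sets $\Omega^\pm(t)$. We put $\bu:=\pm1$ in $\Omega^\pm$. Let $r$ be the signed distance from $\Gamma$, positive in $\Omega^+$. Let $n:=\nabla r$ and $\Pi:=I-n\otimes n$, let $\kappa:=-\dive n|_\Gamma$, and let $\mathsf v$ be the velocity of $\Gamma$ in the direction $n$.

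For $\varphi\in C^\infty(\Gamma)$, we denote by $\calH\varphi$ the function that is harmonic in $\Omega^\pm$, equals $\varphi$ on $\Gamma$, and has zero normal derivative on $\de\Omega$. With $\Lambda\varphi:=\de_n(\calH\varphi)^--\de_n(\calH\varphi)^+$ we have
\begin{equation}\label{green}
 \io\nabla\calH\varphi\cdot\nabla v=\iga v\,\Lambda\varphi\qquad\forall\,v\in V.
\end{equation}
We call $(\Gamma,\bw)$ a \emph{smooth Mullins-Sekerka flow} with surface tension $\sigma>0$ if
\begin{equation}\label{MS}
 \bw=\frac\sigma2\,\calH\kappa,\qquad 2\mathsf v=\Lambda(\bw|_\Gamma).
\end{equation}
Such a flow exists for a short time from any smooth $\Gamma(0)$, see \cite{CHY,ES}. The function $\bw$ is Lipschitz in $(t,x)$, the pair $(\bu,\bw)$ solves \eqref{CH1} weakly, and
\begin{equation}\label{MSen}
 \sigma|\Gamma(t)|+\int_0^t\|\nabla\bw\|_2^2=\sigma|\Gamma(0)|.
\end{equation}
From now on constants may depend on this flow.

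Let $r_0\in(0,1)$ be so small that, for all $t$, the map $(y,r)\mapsto y+rn(y)$ is a diffeomorphism of $\Gamma\times[-4r_0,4r_0]$ onto a subset of $\Omega$. We will reduce $r_0$ once more in the proof of Proposition~\ref{prop:static}. We write
\[
 U:=\{|r|<r_0\},\qquad d:=\min\{\dist(\cdot,\Gamma),r_0\},\qquad dx=J\,dr\,dy,\quad J=1+O(r).
\]
The symbol $\iint$ denotes integration with respect to $dr\,dy$. The operators $\NG$ and $\DG$ act in $y$ at fixed $r$. Functions on $\Gamma$ are extended constantly in $r$. We fix a cutoff $\chi\in C_c^\infty(-r_0,r_0)$ with $0\le\chi\le1$ and $\chi=1$ on $[-r_0/2,r_0/2]$.

\subsection{Two linear lemmas}

The maximum principle gives $\|\calH\varphi\|_\infty\le\|\varphi\|_\infty$, and the Schauder estimates give $\|\calH\varphi\|_{C^\beta(\overline{\Omega^\pm})}\le C\|\varphi\|_{C^\beta}$ for noninteger $\beta>1$. Bounds in integer order norms will follow from these by interpolation. The first lemma says that $\calH$ almost commutes with $\DG$.

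\begin{lemm}\label{lem:comm}
Let $\phi\in C^\infty(\Gamma)$ and $\Phi:=\calH\phi$. Then
\[
 |\chi\DG\Phi|\le Cd^{-1}\|\nabla\Phi\|_\infty,\qquad
 |\calH\DG\phi-\chi\DG\Phi|\le Cd^{1/2}\|\nabla\Phi\|_\infty\qquad\text{in }\Omega\setminus\Gamma.
\]
\end{lemm}

\begin{proof}
Normalize $\|\nabla\Phi\|_\infty\le1$. Interior estimates give $|\nabla^k\Phi|\le Cd^{1-k}$ in $U$ for $k=1,2,3$, which proves the first bound. The function $Z:=\calH\DG\phi-\chi\DG\Phi$ is continuous, vanishes on $\Gamma$ and satisfies the Neumann condition on $\de\Omega$. In $U$ we have
\[
 \Delta=\de_r^2+(\dive n)\de_r+\DG+rQ,
\]
where $Q$ is a second order operator in $y$ with smooth coefficients. Hence the third order coefficients of the commutator $[\Delta,\chi\DG]$ are $O(d)$, and there is no term of order zero. It follows that $|\Delta Z|\le Cd^{-1}$ in $\Omega\setminus\Gamma$.

Let $-\Delta b_1=1$ in $\Omega^\pm$, with the same boundary conditions as $Z$. For $C$ large, the function $b:=\chi|r|^{1/2}+Cb_1$ satisfies $-\Delta b\ge\frac18d^{-3/2}$ and $0\le b\le C'd^{1/2}$. The maximum principle gives $|Z|\le Cb$.
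\end{proof}

We denote by $\de_s^\circ$ the time derivative along the normal trajectories of $\Gamma(s)$.

\begin{lemm}\label{lem:dual}
Let $t\in(0,T]$, $\rho\in(0,1]$, and let $\varphi_*\in C^\infty(\Gamma(t))$ satisfy $\|\varphi_*\|_{C^k}\le C_k\rho^{-k}$ for all $k\ge0$. Then the backward problem
\begin{equation}\label{dual}
 \de_s^\circ\varphi+\frac\sigma4\DG\Lambda\varphi=0\quad\text{on }\Gamma(s),\ 0\le s\le t,\qquad\varphi(t)=\varphi_*,
\end{equation}
has a smooth solution. With constants independent of $t$ and $\rho$, it satisfies
\begin{equation}\label{ell}
 \|\varphi(s)\|_{C^k}\le C_k'\,\ell(s)^{-k}\quad\forall\,k\ge0,\qquad
 \ell(s):=\max\Big\{\rho,\Big(\frac{t-s}T\Big)^{1/3}\Big\}.
\end{equation}
\end{lemm}

\begin{proof}
We use two standard facts \cite[Chaps.~7, 12, 13]{Ta}. The Dirichlet-to-Neumann map of a smooth domain is a classical pseudodifferential operator with principal symbol $|\xi|$, which depends smoothly on the domain. On a closed manifold, operators of class $\Psi^\beta_{1,0}$ map the Zygmund space $C_*^\alpha$ boundedly into $C_*^{\alpha-\beta}$, for all real $\alpha,\beta$.

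Pull \eqref{dual} back to a fixed manifold along the normal trajectories, and put $\tau=t-s$. We obtain $\de_\tau\varphi+L(\tau)\varphi=0$, where $L(\tau)$ is a smooth family of classical operators with principal symbol $\frac\sigma2|\xi|_\tau^3$. We apply Levi's parametrix method. Let $K(\tau,\tau')$ be the quantization, in a fixed atlas, of the symbol
\[
 \exp\Big(-\frac\sigma2\int_{\tau'}^\tau(1+|\xi|_{\tau''}^2)^{3/2}\,d\tau''\Big),
\]
so that $K(\tau',\tau')=I$. For each $\beta\ge0$, the family $(\tau-\tau')^{\beta/3}K$ is bounded in $\Psi_{1,0}^{-\beta}$. In $R:=(\de_\tau+L)K$ the terms of order three cancel, so $(\tau-\tau')^{2/3}R$ is bounded in $\Psi^0_{1,0}$. The Volterra equation $R_1+R+R*R_1=0$ can therefore be solved by iteration, with $\|R_1\|_{C_*^\alpha\to C_*^\alpha}\le C(\tau-\tau')^{-2/3}$. Then $\calU:=K+K*R_1$ is the evolution operator, which is unique by G\aa rding's inequality. It satisfies
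\begin{equation}\label{smoothing}
 \|\calU(\tau,\tau')\|_{C_*^\alpha\to C_*^{\alpha+\beta}}\le C(\tau-\tau')^{-\beta/3},
\end{equation}
first for $0\le\beta<3$, and then for all $\beta\ge0$ by subdividing $(\tau',\tau)$. Since $L^\infty\subset C_*^0$, we get $\|\varphi\|_{C_*^\beta}\le C\min\{\rho^{-\beta},\tau^{-\beta/3}\}$ for $\beta>0$. Interpolation gives \eqref{ell} for $k\ge1$.

For $k=0$, let $v:=\varphi(\tau)-e^{\tau^{2/3}\Delta}\varphi_*$, where $\Delta$ is the Laplacian of a fixed metric. By \eqref{smoothing} and its analogue for the heat equation, $\|v\|_{C_*^1}\le C\tau^{-1/3}$. Integrating the two equations in time gives $\|v\|_{C_*^{-1}}\le C\tau^{1/3}$. Hence $\|v\|_\infty^2\le C\|v\|_{C_*^1}\|v\|_{C_*^{-1}}\le C$. This suffices, since the heat semigroup contracts $L^\infty$.
\end{proof}

\section{The planar problem}\label{sec:planar}

Let $\calX$ be the set of all $v\in H^2_{\rm loc}(\RR)$ such that $v(r)=\sgn r$ for large $|r|$. The \emph{surface tension} and the \emph{excess} of a profile are
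\begin{equation}\label{sigma}
 \sigma:=\inf_{v\in\calX}\int_\RR e(v)\,dr,\qquad \Xi(v):=\int_\RR e(v)\,dr-\sigma .
\end{equation}
By scaling, $\sigma$ does not depend on $\eps$. Since $F$ is bounded on $[-1,1]$, we have $\sigma<+\infty$. For $\delta=0$ and $a>0$ it has the classical value $\int_{-1}^1\sqrt{2aF}$.

\begin{defi}\label{def:stable}
The triple $(\delta,a,F)$ is {\rm stable} if the following hold for some $c\in(0,1)$.

\smallskip\noindent
{\rm (H1)} There is a Lipschitz function $P:\RR\to\RR$ such that $a-2\delta P'\ge c\,m$ a.e.\ and $\frac\delta2P^2\le(1-c)F$.

\smallskip\noindent
{\rm (H2)} For every closed Riemannian manifold $M$ and every bounded $u\in H^2_{\rm loc}(M\times\RR)$ that equals $\sgn r$ for large $|r|$,
\begin{equation}\label{H2}
 \int_{M\times\RR}\Big(\frac\delta2|\Delta u|^2+\frac{a(u)}2|\nabla u|^2+F(u)\Big)
 \ge\sigma|M|+c\int_{M\times\RR}|\nabla_Mu|^2 .
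\end{equation}
\end{defi}

Under (H1), we use for functions of one variable the modified density
\begin{equation}\label{te}
 \begin{aligned}
 \te(v)&:=e(v)-\delta\eps\big(P(v)v'\big)'\\
 &\phantom{:}=\frac\delta{2\eps}\big(\eps^2v''-P(v)\big)^2+\frac\eps2(a-2\delta P')(v)|v'|^2+\frac1\eps\Big(F-\frac\delta2P^2\Big)(v).
 \end{aligned}
\end{equation}
It satisfies $c\mu(v)\le\te(v)\le C\mu(v)$, and $\int\te(v)=\int e(v)$ for $v\in\calX$. In particular $\sigma>0$, by \eqref{psi}.

\begin{teor}\label{teo:planar}
Assume \eqref{hpa}-\eqref{hpF2}. The triple $(\delta,a,F)$ is stable in each of the following cases.

\smallskip\noindent
{\rm (i)} $\delta\ge0$ and $a\ge c\,m$.

\smallskip\noindent
{\rm (ii)} $\delta>0$ and $|a-a_0|\le\iota$. Here $a_0\ge0$ satisfies \eqref{hpa}, $a_0\ge c\,m$ outside a compact interval $I_0\subset(-1,1)$, and $\iota>0$ is small in terms of $\delta,a_0,F$.

\smallskip\noindent
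{\rm (iii)} $\delta>0$, and there is $W\in C^{1,1}(\RR)$, positive on $(-1,1)$ and zero elsewhere, such that
\begin{equation}\label{factor}
 \alpha:=a-2\delta W''\ge c\,m\ \text{ a.e.\ in }\RR,\qquad
 F=\frac\delta2(W')^2+\alpha W\ \text{ a.e.\ in }(-1,1).
\end{equation}
In this case $\sigma=\int_{-1}^1\alpha\sqrt{2W}$.

\smallskip\noindent
{\rm (iv)} $\delta>0$, the functions $a,F$ are given by \eqref{GS} with $g_0\le0$, and
\begin{equation}\label{gamma}
 \gamma:=\min\big\{g_0+2\sqrt{2\delta},\ g_0+g_2-4\sqrt{2\delta}\big\}>0,\qquad
 0<h_0\le\min\Big\{\frac{\gamma^2}{8\delta},\frac\gamma{g_2}\Big\}.
\end{equation}
\end{teor}

\subsection{Proof of Theorem~\ref{teo:planar}}

We take $\eps=1$. Let $u$ be as in (H2), let $\calE(u)$ be the left hand side of \eqref{H2}, and write $\Xi(y):=\Xi(u(y,\cdot))\ge0$. An integration by parts gives
\begin{equation}\label{split}
 \calE(u)-\sigma|M|=\int_M\Xi+\int_{M\times\RR}\Big(\frac\delta2|\Delta_Mu|^2+\delta|\nabla_Mu_r|^2+\frac{a(u)}2|\nabla_Mu|^2\Big).
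\end{equation}
Case (i) follows at once, with $P=0$.

\medskip\noindent{\bf Case (ii).}~~Fix $B\in C_c^\infty(-1,1)$ with $B\ge0$ everywhere, and with $B\ge1$ and $B''\le-1$ on $I_0$. Then $(B')^2\le CB$ and $B\le CF$. Let $\iota:=\delta\tau$ with $\tau>0$ small. The constants below do not depend on $\tau$. We have $a-2\delta\tau B''\ge\delta\tau$ on $I_0$ and $a-2\delta\tau B''\ge c\,m$ elsewhere. Thus (H1) holds with $P=\tau B'$, and $\te\ge F/2$. It follows that
\[
 \calB(y):=\int_\RR B(u(y,r))\,dr\le C_1\big(\sigma+\Xi(y)\big).
\]
Choose $L\ge2C_1\sigma$ independent of $\tau$, and set $\vartheta:=\min\{1,(\calB/L-1)^+\}$. Where $\vartheta>0$ we have $\Xi\ge\sigma$, hence $\calB\le2C_1\Xi$.

Since $u$ is bounded, $\nabla u\in L^4$ and $\calB\in H^2(M)$. We subtract from \eqref{split} the quantity $\delta\tau\int_M(\vartheta\Delta_M\calB+\nabla\vartheta\cdot\nabla\calB)$, which is zero. With $f:=\nabla_Mu$, this gives $\calE(u)-\sigma|M|=\int_M(I_1+I_2)$, where
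\begin{align*}
 I_1&:=\Xi+\int_\RR\Big(\frac\delta2|\Delta_Mu|^2-\delta\tau\vartheta B'(u)\Delta_Mu\Big)dr\ge\Xi-C\tau^2\vartheta\calB\ge0,\\
 I_2&:=\int_\RR\Big(\delta|f_r|^2+\frac12\big(a-2\delta\tau\vartheta B''\big)(u)|f|^2\Big)dr-\delta\tau\nabla\vartheta\cdot\nabla\calB .
\end{align*}
Let $\|\cdot\|$ be the norm of $L^2(\RR)$. Where $\calB>2L$ we have $\vartheta=1$, so $I_2\ge\frac{\delta\tau}2\|f\|^2$. Where $\calB\le2L$, the set $\{r:u\in I_0\}$ has measure at most $2L$. From $\|f\|_\infty^2\le\|f\|\|f_r\|$ we then get
\[
 \|f\|^2\le2\int_{\{u\notin I_0\}}|f|^2\,dr+4L^2\|f_r\|^2\le C\int_\RR\Big(\delta|f_r|^2+\frac{a_0(u)}2|f|^2\Big)dr .
\]
At these points also $|\nabla\calB|^2\le C\calB\|f\|^2\le C\|f\|^2$. Hence $I_2\ge(c-C\tau)\|f\|^2$ there, and (H2) follows for small $\tau$.

\medskip\noindent{\bf Case (iii).}~~Condition (H1) holds with $P=kW'$ and $k<1$ close to $1$. Put $\sigma_0:=\int_{-1}^1\alpha\sqrt{2W}$. We have $F\ge\frac\delta2(W')^2+\alpha W$ on $\RR$, with equality on $[-1,1]$. Integrating by parts, we find
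\begin{equation}\label{squares}
 \begin{aligned}
 \calE(u)&\ge\int_{M\times\RR}\Big(\frac\delta2\big(\Delta u-W'(u)\big)^2+\alpha(u)\Big(\frac12|\nabla u|^2+W(u)\Big)\Big)\\
 &\ge\int_{M\times\RR}\Big(\alpha(u)\sqrt{2W(u)}\,u_r+\frac{\alpha(u)}2|\nabla_Mu|^2\Big)
 \ge\sigma_0|M|+c\int_{M\times\RR}|\nabla_Mu|^2 .
 \end{aligned}
\end{equation}
In particular $\sigma\ge\sigma_0$. Now let $v'=\sqrt{2W(v)}$ with $v(0)=0$. Then $v''=W'(v)$ and $v(\pm\infty)=\pm1$, so $\int e(v)=\sigma_0$. Moreover $\mu(v)\le CW(v)\le Cv'$ is integrable, because $(W')^2\le CW$. Cutting $v$ off far from the origin and using \eqref{cut}, we get $\sigma\le\sigma_0$. Thus \eqref{squares} is (H2).

\medskip\noindent{\bf Case (iv).}~~We construct an even function $W$ as in (iii). On $[0,1)$ it has to solve
\begin{equation}\label{odeW}
 2\delta W''=a-\frac{F-\frac\delta2(W')^2}W,\qquad W'(0)=0 .
\end{equation}
In terms of $q:=W^{3/4}$ the equation is semilinear:
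\begin{equation}\label{odeq}
 \delta q''=\tfrac38\big(a\,q^{-1/3}-Fq^{-5/3}\big).
\end{equation}
For $k>0$, the function $W_k:=\frac k4(1-s^2)^2$ solves \eqref{odeW} with $a$ replaced by
\[
 a_k(s):=\frac{4h_0}k-2\delta k+\Big(4\delta k+\frac4k\Big)s^2 .
\]
We take $k:=4h_0/\gamma$ and $K:=\sqrt{2/\delta}$. By \eqref{gamma} and $g_0\le0$, we have $2\delta k\le\gamma\le2\delta K$ and $4/k\ge g_2$. Hence $k\le K$ and $a\le a_k$. On the other hand, on $[0,1]$,
\begin{equation}\label{WK}
 F-\frac\delta2(W_K')^2=h_0(1-s^2)^2,\qquad a-2\delta W_K''\ge\gamma .
\end{equation}
The inequality holds because its left hand side is affine in $s^2$, with endpoint values given by the two numbers in the definition of $\gamma$. Since $\gamma\ge4h_0/K$, we get $a\ge a_K$ on $[0,1]$.

Therefore $W_k^{3/4}\le W_K^{3/4}$ are a subsolution and a supersolution of \eqref{odeq}, both with zero derivative at $0$. On each interval $[0,1-1/j]$ there is a solution between them with $q'(0)=0$. Letting $j\to\infty$ along a subsequence, we obtain a solution $W\in C^2([0,1))$ of \eqref{odeW} with $W_k\le W\le W_K$.

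We claim that $W_K'\le W'\le0$. By \eqref{odeW} and \eqref{WK}, the difference $D:=W'-W_K'$ satisfies
\[
 2\delta D'-\frac\delta2\,\frac{W'+W_K'}W\,D=a-2\delta W_K''-\frac{h_0(1-s^2)^2}W\ge\gamma-\frac{4h_0}k=0 .
\]
As $D(0)=0$, it follows that $D\ge0$. Suppose next that $(s_1,s_2)$ is a component of $\{W'>0\}$. Then $s_2<1$, because $W$ is positive and tends to $0$ at $1$. Thus $W'(s_i)=0$ and $W''(s_1)\ge0\ge W''(s_2)$, and \eqref{odeW} gives
\[
 \frac aF(s_1)\ge\frac1{W(s_1)}>\frac1{W(s_2)}\ge\frac aF(s_2).
\]
This is impossible. Indeed, since $g_0\le0$, the function $a/F=\frac{g_0+g_2s^2}{s^2+h_0}(1-s^2)^{-2}$ increases on $[0,1)$ from any point where it is positive. The claim is proved.

By the claim and \eqref{WK}, the function $\alpha=(F-\frac\delta2(W')^2)/W$ satisfies
\[
 4h_0/K\le\alpha\le4(1+h_0)/k\qquad\text{on }[0,1).
\]
So $W''$ is bounded, and $W$ and $W'$ tend to $0$ at $1$. We extend $W$ evenly to $(-1,1)$ and by zero outside, where $\alpha=a\ge c(1+s^2)$. Then (iii) applies, and the theorem is proved.\qed

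\subsection{Almost optimal profiles}

The next lemma contains all the information on profiles that we shall need. It does not compare them with a minimizer.

\begin{lemm}\label{lem:1D}
Assume {\rm (H1)}. Let $v\in\calX$, $z:=\psi(v)$ and $\Xi:=\Xi(v)$. Then, for all functions $g$ for which the right hand sides are finite, and all $r_1>0$,
\begin{align}
 \Big|\int_\RR g\Big(\te(v)-\frac\sigma2z'\Big)\Big|&\le C\,\Xi\,\|g\|_\infty+C\eps\|g'\|_\infty,\label{1Da}\\
 \int_\RR|v-z||g|&\le C\sqrt{\eps\,\Xi}\,\|g\|_2+C\eps\|g\|_\infty,\label{1Db}\\
 \int_{-r_1}^{r_1}|z-\sgn r|&\le\Big|\int_{-r_1}^{r_1}(z-\sgn r)\Big|+Cr_1\Xi+C\eps .\label{1Dc}
\end{align}
The constant $C$ depends only on $(\delta,a,F)$.
\end{lemm}

\begin{proof}
By scaling we may take $\eps=1$. Suppose that $s<t$, that $v<0$ on $[s-1,s]$, and that $v>0$ on $[t,t+1]$. Cutting $v$ off on these two intervals produces an element of $\calX$. By \eqref{cut}, there is $C_0\ge2$ such that
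\begin{equation}\label{compare}
 \sigma\le\int_s^t\te+C_0\int_{[s-1,s]\cup[t,t+1]}\te .
\end{equation}
On any unit interval $I$ we have $\sup_I(|v|-1)^2\le C\int_I\te$. So we can fix $\eta_0>0$ such that $\int_I\te\le(2C_0+1)\eta_0$ implies $|v|\ge1/2$ on $I$.

If $\Xi>\eta_0$, then $\int\te\le C\Xi$, and the three inequalities follow directly from \eqref{psi}. Let then $\Xi\le\eta_0$. Call an interval $[k,k+1]$, $k\in\mathbb Z$, \emph{quiet} if the integral of $\te$ over it is at most $\eta_0$. At most $1+\sigma/\eta_0$ of these intervals are not quiet, and $v$ has a constant sign on each quiet one. Hence there are quiet intervals $[s-1,s]$ and $[t,t+1]$ as in \eqref{compare}, with $t-s\le C$. By \eqref{compare}, the integral of $\te$ outside $(s,t)$ is at most $(2C_0+1)\eta_0$. Therefore
\begin{equation}\label{onejump}
 v\le-1/2\ \text{ on }(-\infty,s],\qquad v\ge1/2\ \text{ on }[t,\infty).
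\end{equation}
Thus $z$ is at bounded $L^1$ distance from $\sgn(r-s)$. Since $\sgn(r-s)-\sgn r$ does not change sign, \eqref{1Dc} follows.

Next we use a hole-filling iteration. Let $I_k:=(s-k,t+k)$ and $\tau_k:=\int_{\RR\setminus I_k}\te$. By \eqref{onejump} we can apply \eqref{compare} on $I_k$, which gives $\tau_k\le\Xi+C_0(\tau_k-\tau_{k+1})$. With $q:=1-1/C_0$, this reads $\tau_{k+1}-\Xi\le q(\tau_k-\Xi)$. Hence $\tau_k\le\Xi+\sigma q^k$.

Let $k_*$ be the first index with $\sigma q^{k_*}\le\Xi$ and put $I_*:=I_{k_*}$; if there is none, put $k_*:=\infty$ and $I_*:=\RR$. For $k<k_*$ we have $\tau_k\le2\sigma q^k$. Summing geometric series, we obtain
\[
 \int_{\RR\setminus I_*}\te\le2\Xi,\qquad\int_{I_*}|r-s|\,\te\le C,\qquad\int_{I_*}\sqrt{F(v)}\le C .
\]
Together with \eqref{psi}, the first and third bounds give \eqref{1Db}. The first and second give $\int g\te=\sigma g(s)+O(\Xi\|g\|_\infty+\|g'\|_\infty)$. Finally $\int gz'=2g(s)+O(\|g'\|_\infty)$ by \eqref{onejump}, and \eqref{1Da} follows.
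\end{proof}

\section{From the 6th order model to the Mullins-Sekerka flow}\label{sec:limit}

We will use \eqref{CH2} only through inner variations. For this we introduce the tensor
\[
 S:=\eps\,a(u)\nabla u\otimes\nabla u+2\delta\eps^3(\nabla^2u)^2 .
\]

\begin{defi}\label{def:sol}
Let $u_0$ have finite energy. A {\rm dissipative solution} of \eqref{CH1}-\eqref{bc} is a pair $(u,w)$ with
\[
 u\in H^1(0,T;V')\cap L^\infty(0,T;V),\qquad\nu u\in H^1(0,T;H),\qquad w\in L^2(0,T;V),
\]
such that $u(0)=u_0$ and, for a.e.\ $t$, we have $u(t)\in H^2_{\boldsymbol n}\cap L^\infty(\Omega)$ and
\begin{align}
 &\langle u_t,v\rangle+\io\nabla w\cdot\nabla v=0\qquad\forall\,v\in V,\label{weak}\\
 &\calE_\eps(u(t))+\int_0^t\big(\|\nabla w\|_2^2+\nu\eps^2\|u_t\|_2^2\big)\le\calE_\eps(u_0),\label{enineq}\\
 &\io u\dive(wX)=\io\Big(e(u)\dive X-S:\nabla X\nonumber\\
 &\hspace{36mm}-\delta\eps^3\de_{ij}u\,\de_ku\,\de_{ij}X^k-\nu\eps^2u_t\,X\cdot\nabla u\Big)\label{stress}
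\end{align}
for all $X\in C_c^\infty(\Omega;\RR^N)$, with summation over repeated indices.
\end{defi}

\begin{osse}\label{rem:sol}
The weak solutions of \cite{SP} satisfy \eqref{stress}. For these, at a.e.\ time, $u\in H^2_{\boldsymbol n}\cap L^\infty$ and $\delta u\in H^3$. Moreover \eqref{CH2} holds in $V'$ with $F'(u)$ replaced by $\xi-\lambda u$, where $\xi\in V'$ is a subgradient at $u$ of $v\mapsto\io F_0(v)$ and $F_0(s):=F(s)+\frac\lambda2s^2$. Insert $u\circ(\mathrm{id}+\tau X)$ in the subgradient inequality, divide by $\tau$, and let $\tau\to0$ from both sides. This gives
\[
 \langle\xi,X\cdot\nabla u\rangle=-\io F_0(u)\dive X,
\]
even when $\xi$ has a singular part. Testing \eqref{CH2} by $-X\cdot\nabla u$ and integrating by parts now yields \eqref{stress}.

If $\delta+\nu>0$, these solutions also satisfy \eqref{enineq}, with equality \cite[Sections~4 and~6.3]{SP}. If $\delta=\nu=0$, then \eqref{enineq} is an additional requirement. For \eqref{GS} with $N=3$, $\delta>0$, $\nu=0$ and any $g_0$, global strong solutions exist for smooth data \cite{PZ}, and they are dissipative by the same computation.
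\end{osse}

We can now state our main result.

\begin{teor}\label{teo:main}
Let $N\ge2$ and $\delta,\nu\ge0$. Assume \eqref{hpa}-\eqref{hpF2}, and let $(\delta,a,F)$ be stable. Let $(\Gamma,\bw)$ be a smooth Mullins-Sekerka flow on $[0,T]$ with the surface tension \eqref{sigma}. Then there are $\eps_0,\theta_*,C>0$ with the following property. If $\eps\le\eps_0$ and
\begin{equation}\label{theta0}
 \theta_0:=\eps|\log\eps|+\|u_0-\bu(0)\|_1+\big(\calE_\eps(u_0)-\sigma|\Gamma(0)|\big)^+\le\theta_*,
\end{equation}
then every dissipative solution satisfies
\begin{equation}\label{main}
 \max_{[0,T]}\|u-\bu\|_1+\esssup_{(0,T)}\big|\calE_\eps(u)-\sigma|\Gamma|\big|
 +\int_0^T\big(\|w-\bw\|_V^2+\nu\eps^2\|u_t\|_2^2\big)\le C\theta_0 .
\end{equation}
\end{teor}

The proof occupies the rest of the section. We write $\tu:=u-\bu$, $\tw:=w-\bw$, $z:=\psi(u)$, and, in the tubular neighborhood of $\Gamma$,
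\[
 \mt:=\eps\,m(u)|\Pi\nabla u|^2+\delta\eps^3|\Pi\nabla^2u|^2 .
\]
In the first three subsections the time is fixed, $\eps$ is small, $u\in H^2_{\boldsymbol n}\cap L^\infty(\Omega)$, and $\theta$ is a number such that
\begin{equation}\label{theta}
 \eps+\|\tu\|_1+\big(\calE_\eps(u)-\sigma|\Gamma|\big)^+\le\theta\le1 .
\end{equation}

\subsection{States of small excess}

\begin{prop}\label{prop:static}
Under \eqref{theta} we have $\io\mu\le C$ and
\begin{equation}\label{st1}
 \big|\calE_\eps(u)-\sigma|\Gamma|\big|+\|\tu\|_2^2+\io d\,\mu+\int_U\mt\le C\theta .
\end{equation}
For $g\in C_c^\infty(U)$,
\begin{equation}\label{st2}
 \Big|\iint\Big(e\,g+\frac\sigma2(z-\bu)\de_rg\Big)-\sigma\iga g\Big|\le C\theta\|g\|_\infty+C\eps\|\de_rg\|_\infty .
\end{equation}
For $g\in L^\infty(\Omega)$,
\begin{equation}\label{st3}
 \io|u-z||g|\le C\sqrt{\eps\theta}\,\|g\|_2+C\eps\|g\|_\infty .
\end{equation}
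For $0<r_1\le r_0$ and $h(y):=\int_{-r_1}^{r_1}(z-\bu)\,dr$,
\begin{equation}\label{st4}
 \iint_{\{|r|<r_1\}}|z-\bu|\le\|h\|_{L^1(\Gamma)}+Cr_1\theta+C\eps .
\end{equation}
\end{prop}

Here and below, $\io d\,\mu$ is the Lebesgue integral of the product of $d$ and $\mu=\mu(u)$.

\begin{proof}
{\bf Coercivity.}~~Let $0\le\omega\le1$ be smooth. We integrate the identity $|\nabla^2u|^2-|\Delta u|^2=\dive(\nabla^2u\nabla u-\Delta u\nabla u)$ against $\omega$. By the Neumann condition, the boundary term is bounded by $C\|\nabla u\|^2_{L^2(\de\Omega)}\le C\|\nabla u\|_2\|\nabla u\|_{H^1}$. Since
\begin{equation}\label{lower}
 \delta\eps^3|\nabla u||\nabla^2u|+\delta\eps|P(u)||\nabla u|\le C\eps\mu,
\end{equation}
replacing $|\nabla^2u|^2$ by $|\Delta u|^2$ in $\io\omega e$ or in $\io\omega\mu$ costs at most $C\eps\io(1+|\nabla\omega|)\mu$. So does subtracting $\delta\eps\io\omega\dive(P(u)\nabla u)$. Completing the square as in \eqref{te}, we obtain
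\begin{equation}\label{coerc}
 \io\omega e\ge c\io\omega\mu-C\eps\io(1+|\nabla\omega|)\mu .
\end{equation}
The case $\omega=1$ shows that $\io\mu\le C$ and $|\calE_\eps(u)-\io e|\le C\eps$. Then $\|\tu\|_2^2\le C\theta$ follows from \eqref{wells}.

\smallskip\noindent{\bf Truncation.}~~By averaging, there is $r_*\in(2r_0,3r_0-\eps)$ such that the set $\Sigma:=\{r_*<|r|<r_*+\eps\}$ satisfies $\int_\Sigma\mu\le C\eps$ and $\int_\Sigma|\tu|\le C\eps\theta$. Let $\eta$ be a cutoff as in \eqref{cut}, equal to $1$ on $\{|r|\le r_*\}$ and to $0$ outside $\{|r|<r_*+\eps\}$. Put $\hat u:=\bu+\eta\tu$. By \eqref{cut} we have $\int_\Sigma\mu(\hat u)\le C\theta$. Applying \eqref{coerc} with $\omega=1-\eta$, we get
\begin{equation}\label{trunc}
 \io e(\hat u)+c\int_{\Omega\setminus\{|r|\le r_*\}}\mu\le\calE_\eps(u)+C\theta .
\end{equation}

\smallskip\noindent{\bf Comparison with the cylinder $\Gamma\times\RR$.}~~Extend $\hat u$ by $\sgn r$ to $\Gamma\times\RR$. For a.e.\ $y$ we have $\hat u(y,\cdot)\in\calX$. Let $\te$ and $\Xi(y)$ be the modified density and the excess of this profile. Set
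\[
 \mathsf t:=\frac\eps2a(\hat u)|\NG\hat u|^2+\delta\eps^3\Big(|\NG\hat u_r|^2+\frac12|\NG^2\hat u|^2\Big),\qquad
 A:=\iga\Xi+\iint\mathsf t,
\]
and define $\mathsf t_+$ and $A_+$ in the same way with $m$ in place of $a$. We apply (H2) on $M=\eps^{-1}\Gamma$, in the form \eqref{split}, and use Bochner's formula to pass from $\DG\hat u$ to $\NG^2\hat u$. This gives
\[
 A\ge c\,\eps\iint|\NG\hat u|^2-C\eps .
\]
By (H1) we have $a\ge c\,m-C$, so that also $A\ge cA_+-C\eps\iint|\NG\hat u|^2$. A convex combination of the two inequalities yields
\begin{equation}\label{Aplus}
 A\ge c_1A_+-C\eps,
\end{equation}
where $c_1>0$ depends only on $(\delta,a,F)$.

In the coordinates $(y,r)$, the Euclidean metric differs from the product metric only in its tangential part, and there by $O(r)$. The Christoffel symbols differ by bounded terms. In view of \eqref{lower},
\[
 Je(\hat u)=J\te+\delta\eps J\,\de_r\big(P(\hat u)\hat u_r\big)+\mathsf t+O\big(|r|\mathsf t_++\eps\mu(\hat u)\big).
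\]
After an integration by parts, the second term contributes $O(\eps)$. Next apply \eqref{1Da} with $g=\min\{|r|,3r_0\}$. Since $\int g\,\de_r\psi(\hat u)\,dr=-\int g'(\psi(\hat u)-\sgn r)\,dr$, we find
\begin{equation}\label{moment}
 \iint|r|\,\te\le C_2r_0\iga\Xi+C\theta .
\end{equation}
As $J=1+O(r)$, it follows that
\begin{equation}\label{expand}
 \Big|\io e(\hat u)-\sigma|\Gamma|-A\Big|\le C_3r_0A_++C\theta .
\end{equation}
The constants $C_2,C_3$ do not depend on $r_0$. We now fix $r_0$ so that $C_3r_0\le c_1/2$. Then \eqref{trunc}, \eqref{Aplus} and \eqref{expand} give
\begin{equation}\label{excess}
 \frac{c_1}2A_++c\int_{\Omega\setminus\{|r|\le r_*\}}\mu\le\calE_\eps(u)-\sigma|\Gamma|+C\theta\le C\theta .
\end{equation}

\smallskip\noindent{\bf Conclusion.}~~On $\{|r|\le r_*\}$ we have $u=\hat u$, $\mt\le C(\mathsf t_++\eps\mu)$ and $\mu\le C(\te+\mt)$. Hence \eqref{moment} and \eqref{excess} give \eqref{st1}, as well as $\iga\Xi\le C\theta$. On the same set,
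\[
 e=\te+\delta\eps\,\de_r(P(u)u_r)+O(\mt).
\]
Integrating \eqref{1Da} over $\Gamma$ and using \eqref{lower}, we obtain \eqref{st2}. Integrating \eqref{1Db} over $\Gamma$ gives the part of \eqref{st3} that comes from $U$. The remaining part follows from $\int_{\Omega\setminus U}|u-z|^2\le C\eps\theta$. Finally, \eqref{st4} is the integral of \eqref{1Dc}.
\end{proof}

By \eqref{psi} we have $|\NG z|\le C\sqrt{\mu\mt}$ in $U$. Hence \eqref{st1} and the Cauchy-Schwarz inequality give
\begin{equation}\label{tilt}
 \int_U|\NG z|\le C\sqrt\theta,\qquad
 \int_U|r|^{1/2}\Big(|\NG z|+\sqrt{\mu\mt}\Big)\le C\theta .
\end{equation}

\subsection{Detecting the error by harmonic functions}

\begin{lemm}\label{lem:term}
For every $\beta>0$ there are $\theta_\beta,C_\beta>0$ with the following property. If \eqref{theta} holds with $\theta\le\theta_\beta$, and $\rho:=\theta^{2/3}$, then there is $\varphi_*\in C^\infty(\Gamma)$ with $\|\varphi_*\|_{C^k}\le C_k\rho^{-k}$ for all $k\ge0$ and
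\begin{equation}\label{term}
 \io|\tu|\le\io\tu\,\calH\varphi_*+\beta\theta+C_\beta\eps .
\end{equation}
\end{lemm}

\begin{proof}
Let $r_1\le r_0/2$, let $h$ be as in \eqref{st4}, and put $\varphi_*:=e^{\rho^2\DG}\sgn h$. The bounds on $\varphi_*$ are the usual heat semigroup estimates, and $|\calH\varphi_*|\le1$.

We make three changes in both integrals in \eqref{term}. First we replace $u$ by $z$, which costs $C\sqrt{\eps\theta}$ by \eqref{st3}. Then we discard the set $\{d\ge r_1\}$. To bound its contribution, let $f$ be the product of $z-\bu$ with a cutoff equal to $0$ on $\{d\le r_1/2\}$ and to $1$ on $\{d\ge r_1\}$. By \eqref{psi} and \eqref{st1}, $\|f\|_{W^{1,1}(\Omega)}\le C(r_1)\theta$. Moreover $|z-\bu|\in\{0,2\}$ outside $\{|u|<1/2\}$, a set of measure at most $C\eps$. The Sobolev inequality therefore gives
\[
 \int_{\{d\ge r_1\}}|z-\bu|\le\io|f|^{\frac N{N-1}}+C\eps\le C(r_1)\theta^{\frac N{N-1}}+C\eps .
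\]
Finally we replace $dx$ by $dr\,dy$, which costs $Cr_1\theta$. By \eqref{st4}, it remains to bound $\|h\|_{L^1(\Gamma)}$ by $\iint_{\{|r|<r_1\}}(z-\bu)\calH\varphi_*$, up to admissible errors.

The estimate $\|\NG e^{t\DG}\|_{L^\infty\to L^\infty}\le Ct^{-1/2}$ gives, by duality, $\|h-e^{\rho^2\DG}h\|_{L^1}\le C\rho\|\NG h\|_{L^1}$. So, by \eqref{tilt},
\[
 \|h\|_{L^1(\Gamma)}\le\iga h\varphi_*+C\rho\sqrt\theta=\iint_{\{|r|<r_1\}}(z-\bu)\varphi_*+C\theta^{7/6}.
\]
Now write $\varphi_*=\phi-\DG\phi$ and $\Phi:=\calH\phi$. Since $|\varphi_*|\le1$, the function $\phi$ is bounded in $C^{7/4}(\Gamma)$, and $\Phi$ is bounded in $C^{7/4}(\overline{\Omega^\pm})$. For $|r|<r_1$, Lemma~\ref{lem:comm} gives
\[
 \calH\varphi_*-\varphi_*=-\DG(\Phi-\phi)+O(|r|^{1/2}),\qquad|\NG(\Phi-\phi)|\le C|r|^{3/4}.
\]
Integrating by parts in $y$ and using \eqref{tilt}, we get
\[
 \Big|\iint_{\{|r|<r_1\}}(z-\bu)(\calH\varphi_*-\varphi_*)\Big|\le Cr_1^{1/4}\theta .
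\]
The sum of all errors is at most $Cr_1^{1/4}\theta+C(r_1)\theta^{N/(N-1)}+C\theta^{7/6}+C\sqrt{\eps\theta}$. We choose first $r_1$ and then $\theta_\beta$ small, and apply Young's inequality to the last term.
\end{proof}

\subsection{A quantitative Gibbs-Thomson law}

The following is the key estimate. It identifies $\tw$ on $\Gamma$ with the linearized curvature of the error. What matters is that $\theta$ is multiplied by a power of $\ell^{-1}$ smaller than $3$, and $\sqrt\theta$ by a power smaller than $3/2$.

\begin{prop}\label{prop:GT}
Assume \eqref{theta} and \eqref{stress}. Let $\theta^{2/3}\le\ell\le1$, and let $\phi\in C^\infty(\Gamma)$ satisfy $\|\phi\|_{C^k}\le\ell^{-1-k}$ for $0\le k\le3$. Then
\begin{multline}\label{GT}
 \Big|2\iga\tw\phi+\frac\sigma2\io\tu\,\calH\DG\phi\Big|\\
 \le C\theta\ell^{-5/2}+C\eps\ell^{-3}+C\ell^{-\frac32+\frac1{4N}}\sqrt\theta\,\big(\|\tw\|_V+\sqrt\nu\,\eps\|u_t\|_2\big).
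\end{multline}
\end{prop}

\begin{proof}
We write $\simeq$ for equality up to the right hand side of \eqref{GT}. Let $f$ be the extension of $\phi$ that is constant in $r$, and set
\[
 p(r):=r\chi(r/\ell),\qquad X:=\chi f\,n-p\,\nabla f .
\]
Then $|p|\le\min\{|r|,\ell\}$, and $\chi=p'=1$ for $|r|\le r_0\ell/2$. Since $n\cdot\nabla f=0$,
\begin{equation}\label{divX}
 \dive X=\chi'f+\chi f\dive n-p\Delta f,\qquad|X|\le C\ell^{-1},\qquad|\nabla^2X|\le C\ell^{-3}.
\end{equation}
We evaluate the terms of \eqref{stress} for this field.

\smallskip\noindent{\bf The chemical potential.}~~We have $\io\bu\dive(wX)=-2\iga w\phi$. Next, $|\dive X|\le C\ell^{-1}+C\ell^{-2}1_{\{|r|<r_0\ell\}}$. As $\bw$ is Lipschitz, \eqref{st1} gives
\[
 \Big|\io\tu\dive(wX)\Big|\le C\theta\ell^{-2}+C\ell^{-1}\sqrt\theta\,\|\tw\|_V+C\ell^{-2}\int_{\{|r|<r_0\ell\}}|\tu||\tw| .
\]
Let $q:=2N/(N-1)$. The trace theorem on the level sets of $r$ gives $\|\tw\|_{L^q(|r|<r_0\ell)}\le C\ell^{1/q}\|\tw\|_V$. Interpolation between $L^1$ and $L^2$ gives $\|\tu\|_{q'}\le C\theta^{1/q'}$. So the last term is at most
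\[
 C\ell^{-\frac32-\frac1{2N}}\theta^{\frac12+\frac1{2N}}\|\tw\|_V\le C\ell^{-\frac32+\frac1{4N}}\sqrt\theta\,\|\tw\|_V,
\]
because $\theta\le\ell^{3/2}$. Thus the left hand side of \eqref{stress} is $\simeq-2\iga w\phi$.

\smallskip\noindent{\bf The stress.}~~The viscous term in \eqref{stress} is at most $C\ell^{-1}\sqrt\eps\cdot\sqrt\nu\,\eps\|u_t\|_2$. The term containing $\nabla^2X$ is at most $C\eps\ell^{-3}$, by \eqref{lower}. The symmetric tensor $S$ satisfies
\[
 |S|\le C\mu,\qquad|\Pi S|\le C\sqrt{\mu\mt},\qquad|\Pi S\Pi|\le C\mt,
\]
and
\[
 S:\nabla X=\chi'f\,n\cdot Sn+(\chi-p')\,n\cdot S\nabla f+\chi f\,S:\nabla n-p\,S:\nabla^2f .
\]
Here $\nabla n=\Pi\nabla n\Pi$. Differentiating $n\cdot\nabla f=0$ shows that $\nabla^2f=\Pi\nabla^2f\,\Pi+O(\ell^{-2})$. Also $|\chi'|\le C|r|$ and $|\chi-p'|\le C(|r|/\ell)^{1/2}$. Hence
\[
 |S:\nabla X|\le C\ell^{-2}\big(|r|\mu+\mt\big)+C\ell^{-5/2}|r|^{1/2}\sqrt{\mu\mt}.
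\]
By \eqref{st1} and \eqref{tilt}, its integral is at most $C\theta\ell^{-5/2}$. Therefore $-2\iga w\phi\simeq\io e\dive X$.

\smallskip\noindent{\bf The surface tension.}~~We have $\Delta f=\DG\phi+O(|r|\ell^{-3})$. So \eqref{divX} gives
\[
 J\dive X=g+O(|r|\ell^{-2}),\qquad g:=-\chi\kappa\phi-p\DG\phi .
\]
Moreover $|g|\le C\ell^{-2}$ and $\de_rg=-p'\DG\phi+O(\ell^{-1})=O(\ell^{-3})$. On $\Gamma$ we have $\sigma g=-2\bw\phi$, by \eqref{MS}. From \eqref{st1} and \eqref{st2} we conclude that
\begin{equation}\label{GT1}
 -2\iga\tw\phi\simeq\frac\sigma2\iint(z-\bu)\,p'\DG\phi .
\end{equation}

\smallskip\noindent{\bf The harmonic extension.}~~Let $\Phi:=\calH\phi$. Interpolating between the $L^\infty$ and $C^{5/2}$ estimates, we get $\|\Phi\|_{C^k(\overline{\Omega^\pm})}\le C\ell^{-1-k}$ for $k\le2$. Lemma~\ref{lem:comm} then gives
\[
 |\chi\DG\Phi|\le C\ell^{-2}\min\{\ell^{-1},|r|^{-1}\},\qquad\calH\DG\phi=J^{-1}\chi\DG\Phi+O(\ell^{-2}).
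\]
In particular $\|\chi\DG\Phi\|_2\le C\ell^{-5/2}$. Using \eqref{st3} and $\eps\le\theta$, we obtain
\begin{equation}\label{GT2}
 \io\tu\,\calH\DG\phi\simeq\iint(z-\bu)\,\chi\DG\Phi .
\end{equation}
After an integration by parts in $y$, the double integrals in \eqref{GT1} and \eqref{GT2} differ by $\iint\NG z\cdot Y$, where $Y:=\chi\NG\Phi-p'\NG\phi$. This field vanishes at $r=0$, and
\[
 |Y|\le C\min\{\ell^{-2},|r|\ell^{-3}\}\le C\ell^{-5/2}|r|^{1/2}.
\]
By \eqref{tilt}, the difference is at most $C\theta\ell^{-5/2}$. This proves \eqref{GT}.
\end{proof}

\subsection{Proof of Theorem~\ref{teo:main}}

By \eqref{weak} and \eqref{MS}, every Lipschitz function $\zeta$ on $[0,t]\times\overline\Omega$ satisfies
\begin{equation}\label{diff}
 \io\tu(t)\zeta(t)-\io\tu(0)\zeta(0)=\int_0^t\!\!\io\big(\tu\,\de_s\zeta-\nabla\tw\cdot\nabla\zeta\big).
\end{equation}

\smallskip\noindent{\bf Energy estimate.}~~Let $D:=\|\nabla\tw\|_2^2+\nu\eps^2\|u_t\|_2^2$. Subtracting \eqref{MSen} from \eqref{enineq}, we get for a.e.\ $t$
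\[
 \calE_\eps(u(t))-\sigma|\Gamma(t)|+\int_0^tD\le\theta_0-2\int_0^t\!\!\io\nabla\tw\cdot\nabla\bw .
\]
By \eqref{diff} with $\zeta=\bw$, the last term is at most $C\max_{[0,t]}\|\tu\|_1$. Define the continuous nondecreasing function
\[
 \theta(t):=C_*\Big(\theta_0+\max_{[0,t]}\|\tu\|_1\Big).
\]
For a suitable constant $C_*\ge1$, the first inequality in \eqref{theta} holds with $\theta=\theta(t)$ for a.e.\ $t$.

Let $\beta:=1/(4C_*)$, and let $\theta_1\le\min\{1,\theta_\beta\}$ be a small constant. For $\theta_*$ small we have $\theta(0)<\theta_1$. Let $T_*$ be the largest time in $(0,T]$ with $\theta(T_*)\le\theta_1$. The lower bound on the energy contained in \eqref{st1} gives
\begin{equation}\label{dissip}
 \big|\calE_\eps(u(t))-\sigma|\Gamma(t)|\big|+\int_0^tD\le C\theta(t)\qquad\text{for a.e.\ }t<T_* .
\end{equation}

\smallskip\noindent{\bf Estimate of the chemical potential.}~~Proposition~\ref{prop:GT} with $\phi=1$ and $\ell=1$ gives $|\iga\tw|\le C\theta+C\sqrt\theta(\|\tw\|_V+\sqrt D)$. We combine this with the Poincar\'e inequality $\|\tw\|_V\le C(\|\nabla\tw\|_2+|\iga\tw|)$. If $\theta_1$ is small enough, we obtain
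\begin{equation}\label{meanw}
 \|\tw\|_V\le C\big(\sqrt D+\theta\big)\qquad\text{a.e.\ in }(0,T_*).
\end{equation}

\smallskip\noindent{\bf Duality estimate.}~~Fix $t<T_*$ at which \eqref{theta} and \eqref{dissip} hold and $u(t)\in H^2_{\boldsymbol n}\cap L^\infty$. Let $\rho:=\theta(t)^{2/3}$. Take $\varphi_*$ from Lemma~\ref{lem:term}, and $\varphi$ and $\ell$ from Lemma~\ref{lem:dual}. Put
\[
 \zeta:=\calH\varphi,\qquad\phi:=\tfrac12\Lambda\varphi .
\]
The function $\zeta$ is continuous and is smooth up to the interface on each side, so it is admissible in \eqref{diff}. By \eqref{ell}, the Schauder estimates and interpolation, $\|\zeta\|_{C^k(\overline{\Omega^\pm})}\le C\ell^{-k}$ and $\|\phi\|_{C^k}\le C\ell^{-1-k}$.

The derivative $\de_s\zeta$ is harmonic in $\Omega^\pm$ and satisfies the Neumann condition on $\de\Omega$. Its traces on $\Gamma$ are $\de_s^\circ\varphi-\mathsf v\,\de_n\zeta^\pm$. By \eqref{dual} and the maximum principle,
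\[
 \de_s\zeta=-\frac\sigma2\calH\DG\phi+O(\ell^{-1}).
\]
Using \eqref{green}, we find
\[
 \io\big(\tu\,\de_s\zeta-\nabla\tw\cdot\nabla\zeta\big)=-\frac\sigma2\io\tu\,\calH\DG\phi-2\iga\tw\phi+O\big(\theta(s)\ell^{-1}\big).
\]
Since $\theta(s)^{2/3}\le\rho\le\ell(s)\le1$, Proposition~\ref{prop:GT} applies to a fixed multiple of $\phi$ for a.e.\ $s<t$. Together with \eqref{diff} and \eqref{meanw}, it gives
\[
 \io\tu(t)\calH\varphi_*\le C\theta_0+C\int_0^t\Big(\theta\ell^{-5/2}+\eps\ell^{-3}+\ell^{-\frac32+\frac1{4N}}\sqrt{\theta D}\Big)ds .
\]
As $\rho\ge\eps^{2/3}$, we have $\int_0^t\eps\ell^{-3}\,ds\le C\eps|\log\eps|\le C\theta_0$. By \eqref{dissip} and Young's inequality, the last term contributes at most $\beta\theta(t)+C\int_0^t\ell^{-3+1/(2N)}\theta\,ds$. Recalling \eqref{term} and the definition of $\ell$, we arrive at
\[
 \|\tu(t)\|_1\le C\theta_0+\frac{\theta(t)}{2C_*}+C\int_0^t(t-s)^{-1+\frac1{6N}}\theta(s)\,ds .
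\]

\smallskip\noindent{\bf End of the proof.}~~By continuity, the last inequality holds for every $t\le T_*$. Its right hand side is nondecreasing in $t$, because $\theta$ is. Taking the maximum over $[0,t]$ and absorbing the second term, we get
\[
 \theta(t)\le C\theta_0+C\int_0^t(t-s)^{-1+\frac1{6N}}\theta(s)\,ds .
\]
The kernel is integrable, so the singular Gronwall lemma \cite[Lemma~7.1.1]{He} gives $\theta(T_*)\le C_4\theta_0$, with $C_4$ independent of $T_*$. If $C_4\theta_*<\theta_1$, this forces $T_*=T$. Then \eqref{main} follows from \eqref{dissip} and \eqref{meanw}.\qed

\section{Further properties of the limit}\label{sec:further}

\subsection{Well-prepared data and the rate of convergence}

Theorems~\ref{teo:planar} and~\ref{teo:main} have the following immediate consequence, in which only the initial data are constrained.

\begin{coro}\label{cor:conv}
Let $(\delta,a,F)$ be as in one of the cases of Theorem~\ref{teo:planar}, and let $(\Gamma,\bw)$ be a smooth Mullins-Sekerka flow on $[0,T]$ with the surface tension \eqref{sigma}. Let $(u^\eps,w^\eps)$ be dissipative solutions with
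\[
 u_0^\eps\to\bu(0)\ \text{ in }L^1(\Omega),\qquad\limsup_{\eps\searrow0}\calE_\eps(u_0^\eps)\le\sigma|\Gamma(0)| .
\]
Then $u^\eps\to\bu$ in $C^0([0,T];L^1(\Omega))$, $w^\eps\to\bw$ strongly in $L^2(0,T;V)$, and $\calE_\eps(u^\eps)\to\sigma|\Gamma|$ in $L^\infty(0,T)$.
\end{coro}

The next statement shows that the right hand side of \eqref{main} can be made $O(\eps|\log\eps|)$, and that at most the logarithm can be removed.

\begin{prop}\label{prop:data}
In the setting of Theorem~\ref{teo:main}, there are smooth data $u_0^\eps$, locally constant near $\de\Omega$, with
\[
 \|u_0^\eps-\bu(0)\|_1\le C\eps,\qquad\calE_\eps(u_0^\eps)\le\sigma|\Gamma(0)|+C\eps .
\]
On the other hand, every $u\in H^2_{\boldsymbol n}\cap L^\infty(\Omega)$ that satisfies \eqref{theta} has $\|u-\bu\|_1\ge c\,\eps$.
\end{prop}

\begin{proof}
Take $v\in\calX$ with $\Xi(v)\le\eps$. By \eqref{onejump}, after a translation we have $\psi(v)=\sgn r$ for $|r|\ge C\eps$. On each side of the origin, choose an interval of length $\eps$ in $\{r_0/4<|r|<r_0/2\}$ on which $\int\te(v)\le C\eps$, and cut $v$ off there. By \eqref{cut} the new profile, still called $v$, has $\Xi(v)\le C\eps$, and $\psi(v)$ is unchanged. Then \eqref{1Db} gives $\|v-\sgn r\|_1\le C\eps$, and \eqref{1Da} gives $\int|r|\te(v)\le C\eps$. For $u_0^\eps:=v(r)$ we have $\mathsf t=0$, so the computation leading to \eqref{expand} gives the energy bound. A sufficiently fine mollification of $v$ preserves both bounds, by \eqref{hpF1} and Jensen's inequality.

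For the lower bound, note that $|z-1|^{3/2}+|z+1|^{3/2}\ge2$ on $\Gamma$. The $W^{1,1}$ trace inequality for $|z-\bu|^{3/2}$ in $\Omega^+$ and in $\Omega^-$ then gives
\[ 1\le C\|\tu\|_1^{1/2}\|\nabla u\|_2+C\|\tu\|_1 .
\]
The claim follows because $\eps\|\nabla u\|_2^2\le C$.
\end{proof}

\subsection{The lamellar threshold}

For the oil-water-surfactant model near coexistence, our range of $g_0$ is sharp except possibly for its endpoint.

\begin{prop}\label{prop:sharp}
Let $a,F$ be given by \eqref{GS}, with $\delta>0$ and $g_0+g_2>4\sqrt{2\delta}$. If $g_0>-2\sqrt{2\delta}$, then for all sufficiently small $h_0>0$ the model is stable, and Theorem~\ref{teo:main} applies. If $g_0<-2\sqrt{2\delta}$, then $\sigma=-\infty$ for all sufficiently small $h_0>0$.
\end{prop}

\begin{proof}
The first assertion is case (i) of Theorem~\ref{teo:planar} if $g_0>0$, and case (iv) if $g_0\le0$. For the second, take $\eps=1$ and $v(r)=\tau\cos(kr)$, with $0<\tau<1$ and $k^2=-g_0/(2\delta)$. The mean value of $e(v)$ is at most
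\[
 \frac{\tau^2}4\Big(2-\frac{g_0^2}{4\delta}\Big)+C\tau^4+h_0 .
\]
This is negative if first $\tau$ and then $h_0$ are small. Inserting arbitrarily many periods of $v$ between the states $-1$ and $1$ shows that $\sigma=-\infty$.
\end{proof}

\begin{osse}
Our results concern interfaces that stay smooth and do not meet $\de\Omega$. They do not cover exact three-phase coexistence $h_0=0$, nor coefficients that are negative at the wells. We do not know whether (H1) alone implies (H2), or whether the logarithm in \eqref{theta0} is necessary for $\delta>0$.
\end{osse}

\end{document}
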